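\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Proj}{Proj}
\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textsf{#1}}}

\title{Poles of tensor fields and boundedness of varieties of Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

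\begin{document}

\begin{abstract}
We strengthen Birkar's Borisov--Alexeev--Borisov theorem by replacing the anti-canonical sheaf with arbitrary tensor powers of the tangent sheaf. Normal projective varieties of dimension $d$ are bounded as soon as some such power contains a big line bundle and, along each prime divisor over the variety, some global tensor field has a logarithmic pole of order at least $\epsilon$ times its degree. The tensor field may vary with the divisor, and it need not be symmetric, decomposable or integrable. For rationally connected varieties we replace bigness with a non-degeneracy condition and get boundedness in codimension one. The main tool is a bound on asymptotic base loci which refines the pseudo-effectivity theorem of Campana and P\u{a}un.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

The ground field is $\C$ throughout.

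\head{Boundedness from poles of tensor fields.}
Birkar \cite[Theorem 1.1]{B21} proved that the $d$-dimensional projective varieties carrying an $\epsilon$-lc pair $(X,B)$ with $-(K_X+B)$ nef and big are bounded. This hypothesis involves just one of the sheaves built from the tangent sheaf, its determinant. Indeed, the log discrepancy of a divisor $E$ is the order of the pole along $E$ of a field of $d$-vectors, measured in a logarithmic frame. We show that any tensor field can play this role, and that a different one may be used for each $E$.

Let $X$ be a normal projective variety of dimension $d$, and let $T$ be the $\C(X)$-vector space of rational vector fields. A \emph{tensor of length} $h\ge 1$ is a non-zero element
$$
\xi\in \wedge^{p_1}T\otimes\cdots\otimes\wedge^{p_h}T,\qquad 0\le p_i\le d.
$$
Let $E$ be a prime divisor over $X$, given at its general point by $z_1=0$ in coordinates $z_1,\dots,z_d$. We write $\ord_E\xi$ for the least order along $E$ of a coefficient of $\xi$ in the frame $\partial_1,\dots,\partial_d$, and $\ord^{\log}_E\xi$ for the same number in the frame $z_1\partial_1,\partial_2,\dots,\partial_d$. Put $\Div_X\xi=\sum(\ord_E\xi)E$, summing over the prime divisors on $X$.

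A \emph{twisted tensor} $(\xi,L)$ consists of a tensor $\xi$ of some length $h$ and an $\R$-Cartier $\R$-divisor $L$ with $hL\le\Div_X\xi$. Thus $\xi$ is a global tensor field with values in $-hL$. Its \emph{log discrepancy} along $E$ is
$$
a(E,\xi,L):=\mu_EL-\tfrac1h\ord^{\log}_E\xi,
$$
where $\mu_EL$ is the coefficient of $E$ in the pullback of $L$. We call $X$ \emph{tensorially $\epsilon$-lc} if, for each prime divisor $E$ over $X$ and each ample $\R$-divisor $A$, there is a twisted tensor $(\xi,L)$ with $L+A$ nef and $a(E,\xi,L)\ge\epsilon$. The reader may think of the case where $L$ is nef, or zero.

\begin{thm}\label{t-main}
Fix $d\in\N$ and $\epsilon>0$. Consider the normal projective varieties $X$ of dimension $d$ such that
\begin{itemize}
\item $X$ is tensorially $\epsilon$-lc, and
\item $X$ has a twisted tensor $(\xi,L)$ with $L$ big.
\end{itemize}
These varieties are of Fano type and lie in a bounded family.
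\end{thm}

The lengths of the tensors need not be bounded. A tensor used for $E$ may be arbitrarily singular along the other divisors, and nothing is assumed about the singularities of $X$.

To recover \cite[Theorem 1.1]{B21}, let $\xi\in\wedge^dT$ be dual to the form defining $K_X$ and put $L=-(K_X+B)$. Then $a(E,\xi,L)=a(E,X,B)$ for every $E$.

The closest earlier extensions concern adjoint foliated structures. If $\delta$ generates the determinant of a foliation $\mathcal F$ and $\xi\in\wedge^dT$ is as above, then $\delta^{\otimes j}\otimes\xi^{\otimes(h-j)}$ gives the log discrepancies of $tK_{\mathcal F}+(1-t)K_X$ with $t=j/h$. The Fano case of these structures has been treated for
\begin{itemize}
\item toric foliations \cite{CC},
\item algebraically integrable foliations \cite[Theorems B and C]{CHL},
\item rank one foliations on log homogeneous varieties \cite{ST},
\item co-rank one foliations on threefolds \cite{MMP3}.
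\end{itemize}
In each case there is one tensor, and it is decomposable and integrable.

\begin{exa}
Neither condition in Theorem \ref{t-main} suffices alone. The Hirzebruch surfaces have big anti-canonical divisor. Abelian varieties are tensorially $1$-lc, because along any $E$ some invariant vector field is not logarithmic.
\end{exa}

\begin{exa}
Taking determinants does not reduce the theorem to Birkar's. On $\mathbb A^2$ let $v=\partial_x$ and $w=\partial_x+x^k\partial_y$. These fields vanish nowhere, so $\ord_E^{\log}v\le 0$ and $\ord_E^{\log}w\le 0$ for every $E$ over $\mathbb A^2$. Their iterated brackets span the tangent sheaf, so they are not both logarithmic along $E$. Hence $a(E,v\otimes w,0)\ge\frac12$. But $v\wedge w$ corresponds to the divisor $k\{x=0\}$, which is not lc for $k\ge2$.
\end{exa}

\head{Rationally connected varieties.}
Birkar later showed that bigness can be replaced with rational connectedness, if one asks only for boundedness in codimension one \cite[Theorem 1.6]{B23}. This also extends to tensors. A tensor is \emph{tangent} to a subspace $V\subseteq T$ if it lies in $\bigotimes_i\wedge^{p_i}V$, and $V$ is a \emph{foliation} if it is closed under the Lie bracket. We call $X$ \emph{non-degenerate} if the twisted tensors with $L$ pseudo-effective are not all tangent to one foliation $V\ne T$. This is automatic in the setting of \cite[Theorem 1.6]{B23}.

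\begin{thm}\label{t-rc}
Fix $d\in\N$ and $\epsilon>0$. Consider the normal projective varieties $X$ of dimension $d$ such that
\begin{itemize}
\item $X$ is tensorially $\epsilon$-lc and non-degenerate, and
\item $X$ is rationally connected.
\end{itemize}
These varieties are bounded up to isomorphism in codimension one.
\end{thm}

We have not been able to remove non-degeneracy from this statement. The next consequence involves no $\epsilon$. For $\mathcal D=T_X$ it contains the boundedness of smooth Fano varieties \cite{KMM}.

\begin{cor}\label{c-dist}
Fix $d\in\N$. Consider the smooth projective varieties $X$ of dimension $d$ with a subbundle $\mathcal D\subseteq T_X$ whose local sections, together with their iterated brackets, span $T_X$ at every point.
\begin{enumerate}
\item Those with $\det\mathcal D$ nef and big are of Fano type and are bounded.
\item Those which are rationally connected, with $\det\mathcal D$ nef, are bounded up to isomorphism in codimension one.
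\end{enumerate}
\end{cor}

\head{From tensors to boundaries.}
Both theorems come from a comparison with the anti-canonical system. Write $\sigma_E(D)$ for the asymptotic order of vanishing along $E$ of a pseudo-effective divisor $D$ (see \ref{ss-sigma}). In the spirit of \cite{ChP}, we call a projective variety $X$ \emph{potentially $\epsilon$-lc} if it is $\Q$-factorial, $-K_X$ is pseudo-effective, and
$$
\sigma_E(-K_X)\le a(E,X,0)-\epsilon\quad\text{for every $E$ over $X$}.
$$
Such a variety is in particular $\epsilon$-lc.

\begin{thm}\label{t-compare}
Let $0<\epsilon\le1$ and let $X$ be tensorially $\epsilon$-lc. Then there is a small projective birational morphism $X'\to X$ with $X'$ $\Q$-factorial and $\epsilon$-lc. Moreover:
\begin{enumerate}
\item if $X$ has a twisted tensor with $L$ big, then $X'$ is potentially $\epsilon$-lc, and for each $\epsilon'\in(0,\epsilon)$ there is an $\epsilon'$-lc pair $(X,B)$ with $-(K_X+B)$ ample;
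\item if $X$ is non-degenerate, then $X'$ is potentially $\epsilon$-lc.
\end{enumerate}
\end{thm}

So the varieties of Theorem \ref{t-main} turn out to belong to Birkar's class, with essentially the same $\epsilon$. The gain is a much weaker test for membership. We use Birkar's theorems and do not reprove them.

\head{Base loci and twisted tensors.}
The main new ingredient is the following.

\begin{thm}\label{t-base}
Assume that
\begin{itemize}
\item $(X,\Delta)$ is a projective $\Q$-factorial klt pair with $K_X+\Delta$ nef,
\item $(\xi,L)$ is a twisted tensor of length $h$, and
\item $l$ is the number of indices $i$ with $p_i<\dim X$.
\end{itemize}
Then $D:=\frac lh(K_X+\Delta)-K_X-L$ is pseudo-effective, and
$$
\sigma_E(D)\le a(E,X,0)-a(E,\xi,L)
$$
for every prime divisor $E$ over $X$. The same holds with $\Delta-L$ in place of $D$.
\end{thm}

The pseudo-effectivity is a generic semi-positivity statement of the kind proved by Campana and P\u{a}un \cite{CP} and by Ou \cite{Ou}. What matters here is the bound on $\sigma_E$.

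\head{Sketch of the proofs.}
Suppose $X$ is $\Q$-factorial and klt, and fix an ample divisor $A$. For large $\lambda$ there is a klt pair with $K_X+\Delta\sim_\R\lambda A$, and we try to decrease $\lambda$. While $\lambda\ge 0$, Theorem \ref{t-base} turns any such klt pair into an $\frac\epsilon2$-lc one, at an arbitrarily small cost in $\lambda$. While $\lambda A-K_X$ stays big, Birkar's bound on lc thresholds \cite[Theorem 1.8]{B21} then lets us decrease $\lambda$ by a definite amount. This gives Theorem \ref{t-compare}.

For Theorem \ref{t-base} we approximate $D$ by ample divisors on birational models, and use Yau's theorem to put metrics with controlled Ricci curvature in these classes. By the Bochner formula, the logarithm of the norm of the tensor is almost subharmonic. This use of the formula follows \cite{Gue}. The errors are small because the approximations can be made almost orthogonal to the relative canonical divisor, as conjectured by Li \cite{Li} and proved by Trusiani \cite{Tru}. An auxiliary Monge--Amp\`ere equation, a device from \cite{ChCh} and \cite{GPT}, then shows that the tensor must vanish along the base locus of $D$.

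\section{\bf Preliminaries}

\subsection{Divisors and pairs}
For pairs, singularities and bounded families we follow \cite[\S2]{B21}. In particular $a(E,X,B)$ is the log discrepancy. Divisors have real coefficients unless stated otherwise, and $D=D^+-D^-$ is the decomposition into positive and negative parts. For $\epsilon<1$, an $\epsilon$-lc pair stays $\epsilon$-lc when we add a suitable general member of an ample $\R$-linear system. We use this freely.

\subsection{Asymptotic orders of vanishing}\label{ss-sigma}
Let $X$ be projective and $\Q$-factorial, and let $E$ be a prime divisor over $X$. For $D$ big put
$$
\sigma_E(D)=\inf\{\mu_ER\mid 0\le R\sim_\R D\}.
$$
For $D$ pseudo-effective put $\sigma_E(D)=\lim_{s\to0^+}\sigma_E(D+sA)$ with $A$ ample. By \cite[Chapter III]{Nak}, $\sigma_E$ depends only on the numerical class. It is homogeneous, subadditive and lower semi-continuous on the pseudo-effective cone, and it vanishes on nef classes. If $\rho$ is a birational morphism to $X$ and $G\ge0$ is $\rho$-exceptional, then $\sigma_E(\rho^*D+G)=\sigma_E(D)+\mu_EG$.

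\begin{lem}\label{l-member}
Let $X$ be projective and $\Q$-factorial, and let $0<\epsilon'<\epsilon\le1$. Let $D$ be pseudo-effective, with $\sigma_E(D)\le a(E,X,0)-\epsilon$ for all $E$ over $X$. Then for each ample $A$ there is $0\le\Delta\sim_\R D+A$ with $(X,\Delta)$ $\epsilon'$-lc. If $D+A$ is a $\Q$-divisor, we can take $\Delta\sim_\Q D+A$.
\end{lem}

\begin{proof}
Choose a small rational $\alpha>0$ and a small ample $A'$ such that $D'=D+A'$ is a $\Q$-divisor, $(1-\alpha)\epsilon\ge\epsilon'$, and $D+A-(1-\alpha)D'$ is ample. Let $\rho\colon Y\to X$ be a log resolution. Since $X$ is klt, there is $C$ with $a(E,Y,0)\le Ca(E,X,0)$ for all $E$. Fix a sufficiently divisible $m\ge C/\alpha$.

Let $p$ be large and divisible, and let $mpR$ be a general member of $|mpD'|$. Then $\mathcal J=\mathcal J(Y,m\rho^*R)$ is the asymptotic multiplier ideal of $m\rho^*D'$. By subadditivity \cite[\S\S11.1--11.2]{Laz}, $\mathcal J^k$ contains the base ideal of $|km\rho^*D'|$ for every $k$. Hence, for all $E$,
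$$
m\mu_ER-a(E,Y,0)<\ord_E\mathcal J\le m\sigma_E(D').
$$
So $\mu_ER\le(1+\alpha)a(E,X,0)-\epsilon$, and $(X,(1-\alpha)R)$ is $(1-\alpha)\epsilon$-lc. Now add a general member of $|D+A-(1-\alpha)D'|_\R$.
\end{proof}

\subsection{Results of Birkar}\label{ss-birkar}
Besides \cite[Theorem 1.1]{B21}, recalled in the introduction, we need four results.

(1) Let $X$ be projective and $\Q$-factorial, let $\mathcal B\subset N^1(X)$ be a bounded set, and let $\epsilon>0$. There is $c\in(0,1)$ such that $(X,\Delta+cG)$ is $\frac\epsilon2$-lc whenever $(X,\Delta)$ is $\epsilon$-lc, $G\ge0$, and the classes of $\Delta$ and $G$ lie in $\mathcal B$. Indeed, \cite[Theorem 1.8]{B21} gives $c$ with $(X,\Delta+2cG)$ lc, and one takes the average with $(X,\Delta)$.

(2) \cite[Theorem 1.1]{B23} Let $(X,\Delta)$ be an $\epsilon$-lc pair of dimension $d$ with rational coefficients. Let $f\colon X\to Z$ be a contraction with $K_X+\Delta\sim_\Q0/Z$ and $-K_X$ big over $Z$. Then the generalised pair given by the canonical bundle formula $K_X+\Delta\sim_\Q f^*(K_Z+B_Z+M_Z)$ is generalised $\delta$-lc, with $\delta=\delta(d,\epsilon)>0$.

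(3) \cite[Theorem 1.6]{B23} The rationally connected $\epsilon$-lc projective varieties of dimension $d$ with $-K_X$ nef are bounded up to isomorphism in codimension one.

(4) \cite[Theorem 1.2]{B22} Let $(X,\Delta)$ be a projective $\epsilon$-lc pair of dimension $d$. Let $f\colon X\to Z$ be a contraction with $K_X+\Delta\sim_\R f^*M$ and $-K_X$ big over $Z$. Let $A$ be very ample on $Z$, with $A^{\dim Z}\le r$ and $A-M$ ample. Then $X$ lies in a bounded family depending only on $d,r,\epsilon$.

\subsection{Fujita approximations}\label{ss-fujita}
Let $D$ be a big divisor on a smooth projective variety $Y$ of dimension $n$. Suppose that $D_k\to D$, that $\pi_k\colon V_k\to Y$ are birational morphisms, and that $\pi_k^*D_k=P_k+F_k$ with $P_k$ nef, $F_k\ge0$ and $P_k^n\to\vol(D)$. Then for every divisor $G$ on $Y$,
\begin{equation}\label{e-derivative}
nP_k^{n-1}\cdot\pi_k^*G\longrightarrow \tfrac{d}{ds}\big|_{s=0}\vol(D+sG).
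\end{equation}
Indeed, the derivative exists by \cite[Theorem A]{BFJ}, and \cite[Corollary 3.4]{BFJ} gives
$$
\vol(D_k+sG)\ge P_k^n+nsP_k^{n-1}\cdot\pi_k^*G-Cs^2\qquad(|s|\le1)
$$
with $C$ independent of $k$. Let $k\to\infty$, and then let $s\to0$ from both sides. Taking $G=D$ in \eqref{e-derivative} also shows that $P_k^{n-1}\cdot F_k\to0$.

The next lemma is a form of the special Fujita approximations of \cite{Li} and \cite{Tru}. We include a proof of the version we need.

\begin{lem}\label{l-fujita}
Let $Y,D$ be as in \ref{ss-fujita}, and let $A_0$ be an ample divisor with $A_0-K_Y$ ample. Let $\Delta_Y$ be a divisor with $\vol(D+\Delta_Y^-)=\vol(D)$. Then there are numbers $s_k\to0^+$, log resolutions $\pi_k\colon V_k\to Y$ of $(Y,\Delta_Y)$, and decompositions $\pi_k^*(D+s_kA_0)=P_k+F_k$ with $P_k$ ample and $F_k\ge0$, such that
$$
P_k^n\to\vol(D)\quad\text{and}\quad P_k^{n-1}\cdot(F_k+\Delta_{V_k}^-)\to0.
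$$
Here $K_{V_k}+\Delta_{V_k}=\pi_k^*(K_Y+\Delta_Y)$.
\end{lem}

\begin{proof}
Let $s>0$ be small. Take a Fujita approximation $\phi\colon Y'\to Y$, $\phi^*D=P'+F'$, with $Y'$ smooth, $P'$ ample and $F'\ge0$. Put $P''=P'+s\phi^*A_0$. By \eqref{e-derivative}, we can choose the approximation, depending on $s$, so that
$$
(P'')^n\ge (P')^n+ns(P')^{n-1}\cdot\phi^*A_0\ge\vol(D+sA_0)-o(s).
$$
The big divisor $Q=P''+sK_{Y'/Y}$ is $s$ times the sum of $K_{Y'}$ and an ample divisor. So it has a minimal model $Y''$ by \cite{BCHM}. Take a common resolution $\psi\colon V\to Y'$ of $Y'$ and $Y''$ such that $\pi=\phi\psi$ is a log resolution of $(Y,\Delta_Y)$. Write $\psi^*Q=M+G$, where $M$ is the pullback of a nef and big divisor on $Y''$ and $G\ge0$ is exceptional over $Y''$. The divisor $K_{V/Y'}$ is also exceptional over $Y''$. Thus
$$
M^{n-1}\cdot G=M^{n-1}\cdot K_{V/Y'}=0,\qquad (P'')^n\le M^n=\vol(Q)\le\vol(D+sA_0).
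$$
The Khovanskii--Teissier inequality now gives $M^{n-1}\cdot\psi^*P''\ge(P'')^n$. Therefore
$$
sM^{n-1}\cdot K_{V/Y}=M^n-M^{n-1}\cdot\psi^*P''\le M^n-(P'')^n=o(s).
$$

The divisor $\pi^*(D+sA_0)-M$ is anti-nef over $Y$ and has effective pushdown, so it is effective by the negativity lemma. Subtracting a very small effective divisor from $M$, we get $\pi^*(D+sA_0)=P+F$ with $P$ ample and $F\ge 0$, where $P^n\to\vol(D)$ and $P^{n-1}\cdot K_{V/Y}\to0$ as $s\to0$. By \ref{ss-fujita}, $P^{n-1}\cdot F\to0$ and $P^{n-1}\cdot\pi^*\Delta_Y^-\to0$. Finally, $\Delta_V^-\le\pi^*\Delta_Y^-+K_{V/Y}$.
\end{proof}

\subsection{Tensors}
The orders $\ord_E$ and $\ord_E^{\log}$ do not depend on the coordinates. The first frame is a basis of the module $T_E$ of derivations preserving the valuation ring $\OO_E$. The second is a basis of the module $T_E^{\log}$ of those which also preserve its maximal ideal. Both orders are additive under tensor products, and are unchanged by the inclusions $\wedge^pT\subseteq T^{\otimes p}$. Using the dual frames, we define $\ord_E\omega$, $\ord_E^{\log}\omega$ and $\Div_X\omega$ for $0\ne\omega\in\Omega^{q_1}\otimes\cdots\otimes\Omega^{q_l}$, where $\Omega^q$ is the space of rational $q$-forms.

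\begin{lem}\label{l-nondeg}
A non-degenerate variety has a twisted tensor $(\xi,L)$ with $L$ pseudo-effective and $p_1=\dim X$.
\end{lem}

\begin{proof}
Call a tensor \emph{positive} if its divisor is bounded below by a pseudo-effective $\R$-Cartier divisor. Products of positive tensors are positive. The \emph{support} of $\xi\in T^{\otimes m}$ is the smallest subspace to which it is tangent. It is spanned by the contractions of $\xi$ with $m-1$ covectors, and the support of a product is the sum of the supports. So there is a positive $\xi\in T^{\otimes m}$ whose support $V$ contains the supports of all positive tensors. By non-degeneracy, $r=\dim V\ge 1$.

Choose a basis $v_1,\dots,v_r$ of $V$ consisting of contractions of $\xi$. In the $i$-th factor of $\xi^{\otimes r}$ select the slot left free by $v_i$, and take the exterior product of the selected slots. The result is non-zero, since one of its contractions is $\delta=v_1\wedge\cdots\wedge v_r$. It is a positive tensor of the form $\delta\otimes\xi'$. We are done if $V=T$.

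Otherwise $V$ is not a foliation, so
$$
\delta'=\sum_{i<j}(-1)^{i+j}([v_i,v_j]\wedge\delta)\otimes(v_1\wedge\cdots\widehat{v_i}\cdots\widehat{v_j}\cdots\wedge v_r)
$$
is not tangent to $V$. The bracket induces a $\C(X)$-linear map $\wedge^2V\to T/V$. Hence a change of basis of $V$ multiplies $\delta'$ by the square of its determinant. Using a basis of $V\cap T_E$ we get $\ord_E\delta'\ge2\ord_E\delta$ for all $E$. Thus $\delta'\otimes\xi'\otimes\xi'$ is positive, which contradicts the choice of $V$.
\end{proof}

\section{\bf Base loci and twisted tensors}

This section proves Theorem \ref{t-base}. We first work with differential forms.

\begin{prop}\label{p-forms}
Assume that
\begin{itemize}
\item $(X,\Delta)$ is a projective $\Q$-factorial klt pair of dimension $n$,
\item $H:=K_X+\Delta$ and $A$ are ample,
\item $0\ne\omega\in\Omega^{q_1}\otimes\cdots\otimes\Omega^{q_l}$ and $W:=\Div_X\omega$, and
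\item $D:=lH-W+A$ is big.
\end{itemize}
Then $\vol(D)\ge A^n$, and $\sigma_E(D)\le\ord_E^{\log}\omega-\mu_EW$ for every $E$ over $X$.
\end{prop}

\begin{proof}
We normalise $\ddc$ so that $\ddc\log|f|^2=[\Div f]$, and curvature forms so that they represent first Chern classes. Forms, functions and measures keep their names on birational models. Put $q=\sum q_i$.

\medskip
\emph{Step 1.} We begin by passing to smooth models. Let $\rho\colon Y\to X$ be a log resolution of $(X,\Delta)$, and write $K_Y+\Delta_Y=\rho^*H$. Choose an integral divisor $N$ on $Y$ such that $N+\Div_Y\omega$ and $N+\rho^*W$ are both effective and $\rho$-exceptional. Then $\omega$ is a regular section of $\bigotimes_i\Omega_Y^{q_i}\otimes\OO_Y(N)$. Put $D_Y=\rho^*(lH+A)+N$. The divisors $D_Y-\rho^*D$ and $\Delta_Y^-$ are effective and exceptional. So $\vol(D_Y+\Delta_Y^-)=\vol(D_Y)=\vol(D)$, and the second claim is equivalent to
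\begin{equation}\label{e-goal}
\sigma_E(D_Y)\le m:=\ord_E^{\log}\omega+\mu_EN.
\end{equation}

Apply Lemma \ref{l-fujita} to $D_Y$. We mostly drop the index $k$ and write $V,P,F,\Delta_V$. The letter $C$ denotes constants independent of $k$, and of the parameters $\eta,b,r$ introduced below.

Fix on $Y$ semi-positive forms $\beta\in c_1(\rho^*H)$ and $\alpha\in c_1(\rho^*A)$, a K\"ahler form $\alpha_0\in c_1(A_0)$, and a smooth metric on $\OO_Y(N)$ with curvature $\gamma$. Then
$$
\vartheta=l\beta+\gamma+\alpha+s_k\alpha_0\le C\alpha_0
$$
represents $D_Y+s_kA_0$. By \cite[Proposition 2.1]{Tian}, there is $a>0$ such that
\begin{equation}\label{e-tian}
\int_Ye^{-a\Psi}\alpha_0^n\le C\quad\text{for all $\vartheta$-plurisubharmonic $\Psi$ with $\sup\Psi=0$}.
\end{equation}
A similar bound holds on any fixed smooth projective model over $Y$, for a smooth volume form on that model.

\medskip
\emph{Step 2.} Next we construct a K\"ahler metric in $c_1(P)$. For each component $Z$ of $F$ or of $\Delta_V$, fix a section $s_Z$ defining $Z$, and a smooth metric on $\OO_V(Z)$ with curvature $\Theta_Z$. For $\tau\ge0$ put
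$$
\ell_{Z,\tau}=\log(|s_Z|^2+\tau),\qquad\theta_{Z,\tau}=\Theta_Z+\ddc\ell_{Z,\tau},
$$
and extend both linearly in $Z$. Then $\theta_{Z,0}=[Z]$, while $\theta_{Z,\tau}\ge\frac{\tau}{|s_Z|^2+\tau}\Theta_Z$ for $\tau>0$. So, for a large K\"ahler form $\kappa$ on $V$ independent of $\tau$, the form
$$
e_\tau=\sum_Z\frac{\tau}{|s_Z|^2+\tau}\,\kappa
$$
satisfies $\theta_{G,\tau}+e_\tau\ge0$ for $G=F,\Delta_V^+,\Delta_V^-$.

Since $K_Y+\Delta_Y=\rho^*H$ and $(X,\Delta)$ is klt, there is a probability measure $\nu$ on $Y$ with Ricci current $[\Delta_Y]-\beta$. Its density lies in $L^p$ for some $p>1$. On $V$ it equals $e^{-\ell_{\Delta_V,0}}\Upsilon$ for a smooth volume form $\Upsilon$. For $0<\tau\le 1$ let $\nu_\tau$ be the probability measure proportional to $e^{-\ell_{\Delta_V,\tau}}\Upsilon$. For fixed $k$, these measures have densities bounded in some $L^p$ with $p>1$, and $\nu_\tau\to\nu$ in total variation as $\tau\to 0$.

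By Yau's theorem \cite{Yau} there is a K\"ahler form $g=g_\tau\in c_1(P)$ with $g^n=(P^n)\nu_\tau$. It satisfies
\begin{equation}\label{e-ricci}
\Ric g=\theta_{\Delta_V,\tau}-\beta\ge-(\beta+\theta_{\Delta_V^-,\tau}+e_\tau),
\end{equation}
and the form in brackets is semi-positive.

For fixed $k$, the normalised potentials of the $g_\tau$ are uniformly bounded, by Ko{\l}odziej's estimate \cite{Kol}. The Chern--Levine--Nirenberg inequality then bounds $\int|\log|s_Z|^2|\,\kappa\wedge g_\tau^{n-1}$ independently of $\tau$. So the set $\{|s_Z|^2\le\sqrt\tau\}$ has mass $O(1/|\log\tau|)$ for $\kappa\wedge g_\tau^{n-1}$. Off this set, $\tau/(|s_Z|^2+\tau)\le\sqrt\tau$. Hence $\int e_\tau\wedge g_\tau^{n-1}\to0$ as $\tau\to0$. It follows that the function
$$
f:=\tr_g\big(l(\theta_{\Delta_V^-,\tau}+e_\tau)+\theta_{F,\tau}+e_\tau\big)\ge0
$$
satisfies $\int f\,d\nu_\tau\to nP^{n-1}\cdot(l\Delta_V^-+F)/P^n$ as $\tau\to0$. By Lemma \ref{l-fujita}, we can now fix $\tau=\tau_k>0$ so small that, as $k\to\infty$,
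\begin{equation}\label{e-errors}
\int f\,d\nu_\tau\to0,\qquad\|\nu_\tau-\nu\|\to0,\qquad\nu\{\ell_{F,\tau}-\ell_{F,0}>1\}\to0.
\end{equation}

\medskip
\emph{Step 3.} We apply the Bochner formula and bound the volume. Let $u=\log|\omega|^2$ on $V$, where the norm comes from $g$ and the metric on $\OO_Y(N)$. A holomorphic section $s$ of a Hermitian bundle with curvature $\Theta$ satisfies $\ddc\log|s|^2\ge-\langle\Theta s,s\rangle/|s|^2$ off its zeros. On $\Omega_V^{q_i}$, the eigenvalues of $-\tr_g\Theta$ are the sums of $q_i$ of the $n$ eigenvalues of $\Ric g$. By \eqref{e-ricci}, each such sum is at least $-\tr_g(\beta+\theta_{\Delta_V^-,\tau}+e_\tau)$. So on $\{u>-\infty\}$,
\begin{equation}\label{e-bochner}
\tr_g\ddc u\ge-\tr_g\big(l\beta+\gamma+l(\theta_{\Delta_V^-,\tau}+e_\tau)\big).
\end{equation}

Let $\chi\colon\R\to[0,1]$ be smooth, non-decreasing, and zero near $-\infty$. If $w$ is the sum of $u$ and a smooth function, then integration by parts gives
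\begin{equation}\label{e-parts}
\int\chi(w)\tr_g\ddc w\,d\nu_\tau\le0.
\end{equation}
Take $w=u$, use \eqref{e-bochner}, and let $\chi$ increase to $1$. This gives
$$
\int\tr_g(l\beta+\gamma)\,d\nu_\tau\ge-\int f\,d\nu_\tau.
$$
So $P^{n-1}\cdot\pi_k^*(D_Y-\rho^*A)\ge-o(1)$ as $k\to\infty$. By \eqref{e-derivative} and the Khovanskii--Teissier inequality,
$$
\vol(D)\ge\vol(D)^{(n-1)/n}(A^n)^{1/n},
$$
which is the first claim.

\medskip
\emph{Step 4.} We now bound $u$ from above outside a small set. Choose a smooth function $\varphi$ on $V$ with $\vartheta+\ddc\varphi=g+\theta_{F,\tau}$, and put
$$
\Phi=\varphi-\ell_{F,\tau}+\ell_{F,0}\le\varphi.
$$
Then $\vartheta+\ddc\Phi=g+[F]$, so $\Phi$ descends to a $\vartheta$-plurisubharmonic function on $Y$. Normalise $\varphi$ so that $\sup\Phi=0$. By \eqref{e-bochner},
\begin{equation}\label{e-subharmonic}
\tr_g\ddc(u-\varphi)\ge-n-f.
\end{equation}

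We have $e^u\le C(\tr_g\alpha_0)^q$, and $\int\tr_g\alpha_0\,d\nu_\tau=nP^{n-1}\cdot\pi_k^*A_0/P^n\le C$. Thus $\int\max(u,0)\,d\nu_\tau\le C$. Also $\int|\Phi|\,d\nu\le C$, by \eqref{e-tian} and H\"older's inequality. So for $b>0$ the compact set
$$
S=\{e^u\ge e^{b+2\Phi}\}\subseteq V
$$
satisfies $\nu_\tau(S)\le C/b+\|\nu_\tau-\nu\|$.

Fix $\eta\in(0,1)$ and put $R=1+2/\eta$. Choose $b$, independent of $k$, such that $\nu_\tau(S)<R^{-n}$ for all large $k$. There is then a smooth function $j>0$ with $\int j\,d\nu_\tau=1$ and $j\ge R^n$ on $S$. By Yau's theorem there is a K\"ahler form $g+\ddc\psi$ with $(g+\ddc\psi)^n=jg^n$. The function $\Psi=\Phi+\psi$ is $\vartheta$-plurisubharmonic, and we normalise $\psi$ so that $\sup\Psi=0$. By the inequality of arithmetic and geometric means,
$$
\eta\tr_g\ddc\psi\ge\eta n(R-1)=2n\quad\text{on $S$}.
$$

Put $w=u-\varphi+\eta\psi$. Off the support of $F$ we have
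$$
w=u-\varphi-\eta\Phi+\eta\Psi\le u-2\Phi,
$$
and the support of $F$ lies in $S$. Hence $\{w>b\}\subseteq S$. On $\{w>b\}$, \eqref{e-subharmonic} therefore gives $\tr_g\ddc w\ge1-f$. Apply \eqref{e-parts} with $\chi=0$ on $(-\infty,b]$ and $\chi=1$ on $[b+1,\infty)$. We obtain
$$
\nu_\tau\{w\ge b+1\}\le\int f\,d\nu_\tau.
$$
With \eqref{e-errors} and $\Phi\le 0$, this shows that
\begin{equation}\label{e-pointwise}
u\le b+2+\Phi-\eta\Psi\quad\text{outside a set $\mathcal N_k$ with $\nu(\mathcal N_k)\to0$}.
\end{equation}

\medskip
\emph{Step 5.} Finally we read \eqref{e-pointwise} near $E$. Fix a smooth projective model over $Y$ on which $E$ is a divisor. Take coordinates around a general point of $E$, defined near the closed polydisc $\{|z_i|\le3\}$, with $E=\{z_1=0\}$. In a local frame of $\OO_Y(N)$ write
$$
\omega=\sum_I\omega_I\,dz_{i_1}\otimes\cdots\otimes dz_{i_q}
$$
with $\omega_I$ holomorphic. Let $n_I$ be the number of entries of $I$ equal to $1$. Then $m=\min_I(\ord_E\omega_I+n_I)\ge 0$. We may assume that some $\omega_I$ is $z_1^{m-n_I}$ times a unit on the polydisc. Since $|\omega_I|^2\le Ce^u\prod_{t}g_{i_t\bar i_t}$, we have almost everywhere
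\begin{equation}\label{e-lower}
|z_1|^{2m}\le Ce^u\Lambda^q,\qquad\text{where }\Lambda=|z_1|^2g_{1\bar1}+\sum_{i>1}g_{i\bar i}.
\end{equation}

Put $c_k=\mu_EF$. As $P$ is ample, $c_k\ge\sigma_E(D_Y+s_kA_0)$, so $\liminf c_k\ge\sigma_E(D_Y)$. We have $\vartheta+\ddc\Phi\ge c_k[E]$, so $\Phi-c_k\log|z_1|^2+C|z|^2$ is plurisubharmonic. The maximum principle in $z_1$ gives
\begin{equation}\label{e-lelong}
\Phi\le c_k\log|z_1|^2+C\quad\text{for $|z_1|\le1$}.
\end{equation}

For small $r>0$ consider the sets
\begin{align*}
U_r&=\{r<|z_1|<2r,\ |z_i|<1\text{ for }i>1\},\\
U_r'&=\{r/2<|z_1|<3r,\ |z_i|<2\text{ for }i>1\}.
\end{align*}
By \eqref{e-tian} on our fixed model and Jensen's inequality, the Lebesgue averages of $-\Phi$ and $-\Psi$ over $U_r'$ are at most $C|\log r|$.

In the coordinates $(z_1/r,z_2,\dots,z_n)$ the two sets do not depend on $r$, the coefficients of $\vartheta$ are uniformly bounded, and $\Lambda$ is comparable to the Euclidean trace of $g$. Moreover $g\le\vartheta+\ddc\Phi$ as currents. Test this inequality against a fixed cut-off function supported in $U_r'$ and equal to $1$ on $U_r$. It follows that the average of $\Lambda$ over $U_r$ is at most $C|\log r|$.

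Hence $\Lambda\le C|\log r|$ and $-\Psi\le C|\log r|$ on at least half of $U_r$. The density of $\nu$ is positive almost everywhere, so the Lebesgue measure of $\mathcal N_k\cap U_r$ tends to zero. Thus for fixed $r$ and large $k$ there is a point of $U_r$ where these two bounds hold together with \eqref{e-pointwise}, \eqref{e-lower} and \eqref{e-lelong}. At this point we get
$$
2m\log r\le C+b+2c_k\log(2r)+C\eta|\log r|+q\log|\log r|.
$$
Let $k\to\infty$, divide by $2\log r<0$, and let $r\to0$. We find $m\ge\sigma_E(D_Y)-C\eta$. Since $\eta$ was arbitrary, \eqref{e-goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-base}]
By adding a small general ample divisor to $\Delta$ and using lower semi-continuity, we may assume $H=K_X+\Delta$ is ample. Contract each factor of $\xi$ with the top form defining $K_X$. Factors with $p_i=\dim X$ become functions, so the result $\omega$ lies in a product of $l$ spaces $\Omega^{q_i}$. We have
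$$
W:=\Div_X\omega=\Div_X\xi+hK_X,\qquad
\ord_E^{\log}\omega=\ord_E^{\log}\xi+h\big(\mu_EK_X+a(E,X,0)\big).
$$

Let $A$ be ample. The divisor $lH-W+sA$ is big for large $s$. Whenever it is big and $s>0$, its volume is at least $\vol(sA)$, by Proposition \ref{p-forms}. By continuity of the volume it is big for all $s>0$. Letting $s\to0$ in the proposition, we see that $lH-W$ is pseudo-effective and
$$
\sigma_E(lH-W)\le\ord_E^{\log}\omega-\mu_EW.
$$
Now $D=\frac1h(lH-W)+B$, where $B=\frac1h\Div_X\xi-L\ge0$. So $D$ is pseudo-effective and
$$
\sigma_E(D)\le\tfrac1h(\ord_E^{\log}\omega-\mu_EW)+\mu_EB=a(E,X,0)-a(E,\xi,L).
$$
The last claim holds because $\Delta-L=D+(1-\frac lh)H$.
\end{proof}

\section{\bf From tensors to boundaries}

\begin{proof}[Proof of Theorem \ref{t-compare}]
\emph{Step 1.} We construct $X'$, in the same way as the small modifications of \cite[\S2]{B21}. Take a log resolution $Y\to X$ and let $\Gamma$ be $1-\frac\epsilon2$ times its reduced exceptional divisor. By \cite{BCHM}, $(Y,\Gamma)$ has a $\Q$-factorial klt minimal model $(X',\Gamma')$ over $X$. Denote the morphism $X'\to X$ by $\pi$. By the cone theorem, $K_{X'}+\Gamma'+\pi^*H$ is nef for some ample $H\ge 0$ on $X$, and we may assume $(X',\Gamma'+\pi^*H)$ is klt.

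Suppose $\pi$ contracts a prime divisor $E$. Choose a twisted tensor $(\xi,L)$ on $X$, of length $h$, with $a(E,\xi,L)\ge\epsilon$. Put
$$
L'=\tfrac1h\Div_{X'}\xi,\qquad B'=L'-\pi^*L,\qquad D=\Gamma'+\pi^*H-L'.
$$
By Theorem \ref{t-base} applied to $(\xi,L')$, the divisor $D$ is pseudo-effective and
$$
\sigma_E(D)\le1-a(E,\xi,L')\le1-\epsilon-\mu_EB'.
$$
On the other hand, $D+\pi^*H$ is big. If $0\le R\sim_\R D+\pi^*H$, then $R-\Gamma'+B'\sim_\R0/X$. This divisor has effective pushdown, so it is effective by the negativity lemma. Hence
$$
\sigma_E(D)\ge\sigma_E(D+\pi^*H)\ge1-\tfrac\epsilon2-\mu_EB',
$$
a contradiction. So $\pi$ is small. Twisted tensors therefore pull back to $X'$, and $X'$ inherits all our hypotheses.

\medskip
\emph{Step 2.} We show that klt pairs can be improved to $\frac\epsilon2$-lc pairs. Fix an ample divisor $A$ on $X'$. Let $I$ be the set of $\lambda\in\R$ for which there is a klt pair $(X',\Delta)$ with $K_{X'}+\Delta\sim_\R\lambda A$. It is a half-line, with finite infimum $\lambda_0$.

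Let $\lambda\in I$ with $\lambda\ge0$. Given $E$ and $s>0$, choose $(\xi,L)$ on $X'$ with $L+sA$ nef and $a(E,\xi,L)\ge\epsilon$. Theorem \ref{t-base} gives
$$
\sigma_E((\lambda+s)A-K_{X'})\le\sigma_E(\lambda A-K_{X'}-L)\le a(E,X',0)-\epsilon.
$$
Letting $s\to0$, we get
\begin{equation}\tag{$*$}\label{e-apriori}
\sigma_E(\lambda A-K_{X'})\le a(E,X',0)-\epsilon\quad\text{for all $E$}.
\end{equation}
In particular $X'$ is $\epsilon$-lc, and it is potentially $\epsilon$-lc if $\lambda_0\le0$. Moreover, by Lemma \ref{l-member}, for each $\lambda>\max(\lambda_0,0)$ there is an $\frac\epsilon2$-lc pair $(X',\Delta_\lambda)$ with $K_{X'}+\Delta_\lambda\sim_\R\lambda A$.

\medskip
\emph{Step 3.} We claim that if $\lambda_0\ge0$, then $\lambda_0A-K_{X'}$ is not big. Otherwise there are $b>0$ and $0\le G\sim_\R(\lambda_0-b)A-K_{X'}$. By \ref{ss-birkar}(1), there is $c\in(0,1)$ such that $(X',\Delta_\lambda+cG)$ is klt for all $\lambda\in(\lambda_0,\lambda_0+1)$. Then $(X',(1-c)\Delta_\lambda+cG)$ is klt too, so
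$$
(1-c)\lambda+c(\lambda_0-b)\in I.
$$
For $\lambda$ close to $\lambda_0$ this number is less than $\lambda_0$, which is absurd.

\medskip
\emph{Step 4.} We prove (2). Suppose $\lambda_0>0$. Apply Theorem \ref{t-base} to the twisted tensor of Lemma \ref{l-nondeg}, for which $l<h$. It shows that $\frac lh\lambda A-K_{X'}$ is pseudo-effective for all $\lambda>\lambda_0$. So $\lambda_0A-K_{X'}$ is big, contrary to Step 3. Hence $\lambda_0\le0$, and Step 2 applies.

\medskip
\emph{Step 5.} We prove (1). Let $(\xi,L)$ be a twisted tensor on $X'$ with $L$ big. If $\lambda_0\ge0$, then $\lambda A-K_{X'}-L$ is pseudo-effective for all $\lambda>\lambda_0$, by Theorem \ref{t-base}. This again contradicts Step 3. So $\lambda_0<0$, and $X'$ is potentially $\epsilon$-lc.

Choose a klt pair $(X',G)$ with $K_{X'}+G\sim_\R-bA$ and $b>0$. Pick $\epsilon''\in(\epsilon',\epsilon)$, then $c>0$ with $(1-c)\epsilon''\ge\epsilon'$, and then $s\in(0,cb)$. By \eqref{e-apriori} with $\lambda=0$ and Lemma \ref{l-member}, there is an $\epsilon''$-lc pair $(X',\Delta)$ with $K_{X'}+\Delta\sim_\R sA$. Put $B'=(1-c)\Delta+cG$. Then $(X',B')$ is $\epsilon'$-lc and $-(K_{X'}+B')$ is ample. After adding a general ample divisor to $B'$, we may assume $K_{X'}+B'\sim_\R-t\pi^*H$ for a small $t>0$. Take $B=\pi_*B'$.
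\end{proof}

\section{\bf Potentially $\epsilon$-lc rationally connected varieties}

We extend \ref{ss-birkar}(3) to potentially $\epsilon$-lc varieties. The induction on Mori fibre spaces follows \cite{BDS} and \cite{B23}.

\begin{lem}\label{l-contraction}
Let $X$ be potentially $\epsilon$-lc, and let $X\bir X'$ be a birational map to a $\Q$-factorial projective variety whose inverse contracts no divisor. Then $X'$ is potentially $\epsilon$-lc. Moreover there are $\frac\epsilon8$-lc pairs $(X',\Delta_i')$ such that $K_{X'}+\Delta_i'\to0$ in $N^1(X')$, and $a(E,X',\Delta_i')\le1$ for all prime divisors $E$ on $X$.
\end{lem}

\begin{proof}
Fix an ample $A\ge0$ on $X$, and $\epsilon'\in(0,\epsilon)$. Lemma \ref{l-member} gives $\epsilon'$-lc pairs $(X,\Delta_i)$ with $K_X+\Delta_i\sim_\R\frac1iA$. Let $\Delta_i'$ and $A'$ be the pushdowns to $X'$. For every $E$,
$$
a(E,X',\Delta_i')=a(E,X,\Delta_i)-\tfrac1i(\mu_EA'-\mu_EA).
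$$
As $\Delta_i'\to-K_{X'}$ in $N^1(X')$, lower semi-continuity gives $\sigma_E(-K_{X'})\le a(E,X',0)-\epsilon'$. This proves the first claim.

Now take $\epsilon'=\frac\epsilon2$. The negativity lemma gives $\mu_EA'\ge\mu_EA$, so $a(E,X',\Delta_i')\le1$ for $E$ on $X$. As $X'$ is klt, there is $C$ with $\mu_EA'\le Ca(E,X',0)$ for all $E$. Hence $(X',(1-\frac Ci)\Delta_i')$ is $\frac\epsilon4$-lc for $i\ge2C$. By \ref{ss-birkar}(1) with $G=\Delta_i'$, the pair $(X',\Delta_i')$ is $\frac\epsilon8$-lc for all large $i$.
\end{proof}

\begin{prop}\label{p-rc}
For fixed $d$ and $\epsilon>0$, the rationally connected potentially $\epsilon$-lc varieties of dimension $d$ are bounded up to isomorphism in codimension one.
\end{prop}

\begin{proof}
We use induction on $d$. If $K_X$ is pseudo-effective, then $K_X\equiv0$ and \ref{ss-birkar}(3) applies. Otherwise an MMP $X\bir X'$ ends with a Mori fibre space $f\colon X'\to Z$ \cite{BCHM}. The variety $X'$ is potentially $\epsilon$-lc by Lemma \ref{l-contraction}, and $Z$ is $\Q$-factorial and rationally connected. If $Z$ is a point, then $X'':=X'$ is bounded by \cite[Theorem 1.1]{B21}, and we go to Step 3.

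\medskip
\emph{Step 1.} We control the base. Choose an ample Cartier divisor $H$ on $Z$ with $f^*H-K_{X'}$ ample. For rational $s\in(0,1)$, Lemma \ref{l-member} gives an $\frac\epsilon2$-lc pair $(X',\Delta)$ with $K_{X'}+\Delta\sim_\Q\frac s{1-s}(f^*H-K_{X'})$. Then $\Delta_s=(1-s)\Delta$ is big, $(X',\Delta_s)$ is $\frac\epsilon2$-lc, and
$$
K_{X'}+\Delta_s\sim_\Q sf^*H.
$$
By \ref{ss-birkar}(2), we get a generalised $\delta$-lc pair with $K_Z+B_Z+M_Z\sim_\Q sH$, where $\delta>0$ depends only on $d,\epsilon$. On a high resolution of $Z$, the pullback of $B_Z+M_Z$ is the sum of the nef moduli divisor and a divisor which is effective by the negativity lemma. The coefficient of $E$ in the latter is $a(E,Z,0)-a(E,Z,B_Z+M_Z)$. So
$$
\sigma_E(sH-K_Z)\le a(E,Z,0)-\delta.
$$
Letting $s\to0$ shows that $Z$ is potentially $\delta$-lc. By induction, $Z$ is isomorphic in codimension one to a normal projective variety $Z''$ having a very ample divisor $A''$ of bounded degree.

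\medskip
\emph{Step 2.} We find a bounded model of $X'$. The birational transform $A_Z$ of $A''$ on $Z$ is big, so $A_Z\sim_\Q bH+G$ with $b>0$ and $G\ge0$. Put $\Theta=\Delta_s+\frac sbf^*G$. By \ref{ss-birkar}(1), the pair $(X',\Theta)$ is $\frac\epsilon4$-lc for some $s<b$. Also $\Theta$ is big and $K_{X'}+\Theta\sim_\Q\frac sbf^*A_Z$.

By \cite{BCHM}, this pair has a $\Q$-factorial good minimal model $(X'',\Theta'')$. Its ample model is the $\Proj$ of the section ring of $A_Z$, which is $Z''$. We thus have a contraction $g\colon X''\to Z''$ with $K_{X''}+\Theta''\sim_\Q\frac sbg^*A''$, and $-K_{X''}$ is big over $Z''$. By \ref{ss-birkar}(4), $X''$ is bounded.

\medskip
\emph{Step 3.} We extract the contracted divisors. Let $A$ be a very ample divisor of bounded degree on $X''$. Lemma \ref{l-contraction}, applied to $X\bir X''$, gives an $\frac\epsilon8$-lc pair $(X'',\Delta'')$ such that $A-(K_{X''}+\Delta'')$ is ample and every divisor contracted by $X\bir X''$ has log discrepancy at most $1$. By \cite[Corollary 1.4.3]{BCHM}, some projective birational morphism $Y\to X''$ extracts exactly these divisors. The crepant boundary on $Y$ is effective, so $Y$ is bounded by \ref{ss-birkar}(4). It is isomorphic to $X$ in codimension one.
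\end{proof}

\section{\bf Proof of main results}

Theorems \ref{t-base} and \ref{t-compare} were proved in Sections 3 and 4. Below we may assume $\epsilon\le1$.

\begin{proof}[Proof of Theorem \ref{t-main}]
By Theorem \ref{t-compare}(1), there is an $\frac\epsilon2$-lc pair $(X,B)$ with $-(K_X+B)$ ample. So $X$ is of Fano type, and \cite[Theorem 1.1]{B21} applies.
\end{proof}

In this situation Theorem \ref{t-base} also shows that $-K_{X'}-L$ is pseudo-effective for every twisted tensor $(\xi,L)$ on $X'$. So the optimal volume bound of Bie, Du and Yu \cite[Theorem 1.1]{BDY} carries over: $\vol(L)\le C_d\,\epsilon^{-(2^d-d-1)}$ for all twisted tensors, with $C_d$ depending only on $d$.

\begin{proof}[Proof of Theorem \ref{t-rc}]
By Theorem \ref{t-compare}(2), $X$ has a small modification which is potentially $\epsilon$-lc. Apply Proposition \ref{p-rc} to it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-dist}]
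Let $r$ be the rank of $\mathcal D$, let $\xi\in\wedge^rT$ be a non-zero rational section of $\det\mathcal D$, and put $L=\Div_X\xi$. Then $\OO_X(L)\simeq\det\mathcal D$. A foliation to which $\xi$ is tangent contains $\mathcal D$, so it equals $T$. By Theorems \ref{t-main} and \ref{t-rc}, it is now enough to show that $a(E,\xi,L)\ge1$ for every $E$.

Let $x$ be the generic point of the centre of $E$, and let $v_1,\dots,v_r$ be a frame of $\mathcal D$ at $x$. Multiplying $\xi$ by a rational function, and changing $L$ accordingly, does not change log discrepancies. So we may assume $\xi=v_1\wedge\cdots\wedge v_r$, and then $\mu_EL=0$. Put
$$
M=\textstyle\sum\OO_Ev_i,\qquad M'=T_E^{\log}\cap\sum\C(X)v_i.
$$
Since $\mathcal D$ is a subbundle, there are $f_1,\dots,f_r\in\OO_{X,x}$ with $\det(v_if_j)$ a unit. This gives $M'\subseteq M$. As $M'$ is saturated in $T_E^{\log}$, the number $a(E,\xi,L)=-\ord_E^{\log}\xi$ is the length of $M/M'$.

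If this length were zero, the $v_i$ would preserve the maximal ideal of $\OO_E$, hence also that of $\OO_{X,x}$. So would their iterated brackets, and hence all vector fields defined at $x$. This is impossible, because the centre of $E$ is a proper subvariety of the smooth variety $X$.
\end{proof}

\end{document}
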